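\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fX}{\mathfrak X_N}
\newcommand{\tq}{{\tt q}}
\newcommand{\tu}{{\tt u}}
\newcommand{\iu}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{A short proof of the central limit theorem for log-gases on quadratic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

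\begin{abstract}
Dimitrov and Knizel showed that discrete log-gases on shifted quadratic lattices obey a law of large numbers and have Gaussian global fluctuations. We give a short, self-contained proof of both theorems, for every $\beta>0$ and any number of cuts with fixed filling fractions.

We write Nekrasov's equation for the ensemble and for an exponential tilt of it, and subtract. This gives one linear estimate. Two applications of that estimate determine the Laplace transform of a linear statistic, with a rate. The proof involves no cumulants, no higher loop equations and no computation of $1/N$ corrections.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Preface}
Consider $N$ particles on the quadratic lattice $\{q^{-t}+uq^t:t\in\mathbb Z_{\ge0}\}$, with law
\[
\PP_N(\ell_1,\dots,\ell_N)\propto\prod_{i<j}(\ell_j-\ell_i)^2\prod_i w(\ell_i).
\]
Such laws describe vertical sections of the $q$-Racah tilings of Borodin, Gorin and Rains \cite{BGR}. Dimitrov and Knizel \cite{DK} extended them to a general repulsion exponent $\beta=2\theta$. Their main theorem says that, for a broad class of weights $w$, the centered linear statistics
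\[
\cL_f=\sum_i f(\ell_i)-\E\sum_i f(\ell_i)
\]
are asymptotically Gaussian, with the same covariance as in random matrix theory. This paper gives a simpler proof of that theorem.

\subsubsection{Earlier proofs}
The proof in \cite{DK} follows the one that Borodin, Gorin and Guionnet \cite{BGG} gave for shifted integer lattices. It starts from a discrete loop equation going back to Nekrasov \cite{N}. The equation is written for a complex multi-parameter deformation of $\PP_N$, expanded up to an error $O(N^{-2})$, and differentiated to produce equations for cumulants of every order. The remainders are controlled by an induction that improves all moments together. The recent monograph of Borot, Gorin and Guionnet \cite{BoGG}, which treats much more general ensembles on shifted integer lattices, also iterates estimates through higher-order Nekrasov equations. For the particular $q$-Racah weight there are other approaches, by dynamical loop equations \cite{GoH} and by recurrence coefficients \cite{DDL}.

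\subsubsection{The present proof}
Let $\E^f$ denote expectation under the law proportional to $e^{\cL_f}\PP_N$, and let $\cC$ be the limiting covariance. Our central estimate is the implication
\begin{equation}\label{idea}
\text{linear statistics have size }O(K_N)\quad\Longrightarrow\quad
\E^f\cL_g=\cC(f,g)+O\big(K_N N^{-1/2}\log N\big).
\end{equation}
It comes from subtracting Nekrasov's equation for $\E$ from the one for $\E^f$. The $1/N$ corrections that the two equations have in common cancel, so they never have to be found. The law of large numbers allows $K_N=N^{1/2}\log N$. Then \eqref{idea} and Markov's inequality allow $K_N=\log^2N$, and with this value \eqref{idea} gives the theorem.

Several ingredients are borrowed. Studying the first loop equation under a real tilt, and turning bounds on tilted means into variance bounds, is Johansson's method for continuous log-gases \cite{J}; see also Kriecherbauer and Shcherbina \cite{KS}. Guionnet and Huang \cite{GuH} combined Nekrasov's equation with a Laplace transform bootstrap to prove rigidity of discrete $\beta$-ensembles. These are the arguments closest to ours. Nekrasov's equation on quadratic lattices and its proof by cancelling residues are due to \cite{DK}, and the inversion in Step 3 of Section \ref{sec:app} is the one used in \cite{BGG,DK}. Our law of large numbers uses a transport--energy inequality in the manner of Ma\"ida and Maurel-Segala \cite{MMS}; compare also \cite{DD}. We spread each particle over a full cell of width $\theta/N$, which makes the Euler--Lagrange conditions unnecessary.

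\subsection{Main results}
We state the one-cut case here. Put $\mu_N=N^{-1}\sum_i\delta_{\ell_i}$. The assumptions, and the interval $J$ on which the particles asymptotically live, are described in Section \ref{sec:setup}.

\begin{theorem}\label{introLLN}
Under Assumptions 1--3 there is a deterministic probability measure $\mu$ such that, for $g$ Lipschitz near $J$, the variable $\int g\,d\mu_N-\int g\,d\mu$ is $O(N^{-1/2}\log N)$ in every $L^p$, $p<\infty$.
\end{theorem}

\begin{theorem}\label{introCLT}
Under Assumptions 1--6, let $f_1,\dots,f_m$ be real analytic near $J$. Then $(\cL_{f_1},\dots,\cL_{f_m})$ converges in law and in moments to a centered Gaussian vector. Its covariances are
\[
\frac1{(2\pi\iu)^2}\oint\!\!\oint f_a(v_1)f_b(v_2)\,\cC_\theta(v_1,v_2)\,dv_1dv_2,
\]
where the contours surround $J$, the points $r=r_1$ and $s=s_1$ come from Assumption 5, and
\begin{equation}\label{onecut}
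\cC_\theta(v_1,v_2)=-\frac1{2\theta(v_1-v_2)^2}\left(1-\frac{(v_1-r)(v_2-s)+(v_2-r)(v_1-s)}{2\sqrt{(v_1-r)(v_1-s)}\sqrt{(v_2-r)(v_2-s)}}\right).
\end{equation}
\end{theorem}

The multi-cut versions are Theorems \ref{LLN} and \ref{CLT}. They contain Theorems 3.1.1 and 5.2.7 of \cite{DK}, and hence also Theorems 1.2.1 and 1.2.5 there. No result of \cite{DK} is used. We do not revisit the application of these theorems to tilings.

\subsection*{Outline}
Section \ref{sec:setup} sets up the model. Section \ref{sec:lln} proves the law of large numbers, Section \ref{sec:nek} proves Nekrasov's equation, and Section \ref{sec:clt} proves the central limit theorem.

\section{General setup}\label{sec:setup}
This section describes the ensembles, the assumptions and the tilted measures.

\subsection{Definition of the system}
Fix $\theta>0$ and $k\ge1$. The following data depend on $N$: numbers $q\in(0,1)$ and $u\in[0,1)$, positive integers $n_1,\dots,n_k$ with sum $N$, and integers $0\le a_1<b_1\le a_2<\dots\le a_k<b_k$. Put $N_j=n_1+\dots+n_j$ and $N_0=0$. The $j$th \emph{group} consists of the indices $N_{j-1}<i\le N_j$.

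The state space $\fX$ is the set of vectors $\lambda$ with $\lambda_i=\xi_i+(i-1)\theta$, where $\xi_1\le\dots\le\xi_N$ are integers and $a_j\le\xi_i\le b_j-1$ for $i$ in group $j$. The particles are $\ell_i=\ell(\lambda_i)$, where $\ell(t)=q^{-t}+uq^t$. We will often use the factorization
\begin{equation}\label{factor}
\ell(t)-\ell(t')=q^{-t}(1-q^{t-t'})(1-uq^{t+t'}).
\end{equation}
Let $\Gamma_q(t)=(1-q)^{1-t}\prod_{n\ge0}\frac{1-q^{n+1}}{1-q^{n+t}}$, so that $\Gamma_q(t+1)/\Gamma_q(t)=\frac{1-q^t}{1-q}$. Define $\tau$ by $q^\tau=u$, and set
\[
\varphi(t)=\frac{\Gamma_q(t+1)\Gamma_q(t+\theta)}{\Gamma_q(t)\Gamma_q(t+1-\theta)},\qquad
\Delta(t,t')=\Delta(t',t)=q^{-2\theta t'}\varphi(t'-t)\,\varphi(t'+t+\tau)\quad(t<t').
\]
If $u=0$, then $\tau=\infty$ and $\varphi(\infty)=(1-q)^{-2\theta}$. For a positive weight $w$, depending on $N$, the ensemble is
\[
\PP_N(\lambda)=\frac1{Z_N}\prod_{i<j}\Delta(\lambda_i,\lambda_j)\prod_iw(\ell_i),\qquad\lambda\in\fX.
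\]

\subsection{Scaling and regularity assumptions}
All statements are for large $N$. We abbreviate
\[
\eta_N=N^{-1}\log N,\qquad\eps_N=N^{-1/2}\log N,
\]
and we work in the coordinate $x=\lambda/N$. Put
\[
\sigma_N(x)=\ell(Nx),\qquad c_j(N)=\frac{a_j+N_{j-1}\theta}N,\qquad d_j(N)=\frac{b_j+(N_j-1)\theta}N.
\]
For $i$ in group $j$ we have $c_j(N)\le\lambda_i/N\le d_j(N)-1/N$.

\head{Assumption 1.} There are $\tq\in(0,1)$ and $\tu\in[0,1)$ with $q=\tq^{1/N}+O(N^{-2})$ and $u=\tu+O(N^{-1})$.

\medskip
Thus $\sigma_N=\sigma+O(N^{-1})$ on compact subsets of $\mathbb C$, where $\sigma(x)=\tq^{-x}+\tu\tq^x$. Note that $\sigma'>0$ on $[0,\infty)$.

\head{Assumption 2.} There are $0\le c_1<d_1<\dots<c_k<d_k$ with $c_j(N)=c_j+O(\eta_N)$ and $d_j(N)=d_j+O(\eta_N)$. Write $I_j=[c_j,d_j]$, $J_j=\sigma(I_j)$, $I=\bigcup I_j$ and $J=\bigcup J_j$. On the intervals $\sigma_N([c_j(N),d_j(N)-1/N])$ we have $w=e^{-NV_N}$ with $V_N=V+O(\eta_N)$. Here $V$ is bounded and continuous, and inside $J$ it is differentiable with
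\[
|V'(y)|\le C\big(1+|\log\operatorname{dist}(y,\partial J)|\big).
\]

\head{Assumption 3.} For some $c>0$ and all $j$, we have $c<n_j/N<|I_j|/\theta-c$.

\medskip
Call $\nu\in\R^k$ \emph{admissible} if $0\le\nu_j\le|I_j|/\theta$ and $\sum\nu_j=1$. Let $\Theta_\nu$ be the set of densities $\rho$ on $I$ with $0\le\rho\le1/\theta$ and $\int_{I_j}\rho=\nu_j$. By Lemma \ref{energy} below, the functional
\[
\cI[\rho]=\theta\iint\log|\sigma(x)-\sigma(x')|\,\rho(x)\rho(x')\,dx\,dx'-\int V(\sigma(x))\rho(x)\,dx
\]
has a unique maximizer $\rho_\nu$ on $\Theta_\nu$. Its image $\mu_\nu$ under $\sigma$ is the \emph{equilibrium measure}.

\head{Assumption 4.} On a complex neighborhood $\cM$ of $I$ there are holomorphic functions $\Phi^\pm_N$ and $\Phi^\pm$, with $\Phi_N^\pm=\Phi^\pm+O(N^{-1})$ locally uniformly. For $x\in[c_j(N)+1/N,\,d_j(N)-1/N]$ and $z=q^{-Nx}$ they satisfy
\begin{equation}\label{ratio}
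\Phi_N^-(x)\,\frac{w(\sigma_N(x))}{w(\sigma_N(x-1/N))}=\Phi_N^+(x)\,\frac{(q^2z^2-uq^\theta)(z^2-u)}{(q^\theta z^2-u)(q^2z^2-u)}.
\end{equation}

We shrink $\cM$ to a union of thin, disjoint, convex neighborhoods $\cM_j$ of the $I_j$. By \eqref{factor}, $\sigma$ and $\sigma_N$ are then injective on a fixed neighborhood of $\overline\cM$. With $n=(n_1,\dots,n_k)$, define on $\cM\setminus I$
\[
\fG_N(x)=-\theta\sigma'(x)\int\frac{\mu_{n/N}(dt)}{\sigma(x)-t},\qquad Q_N=\Phi^-e^{\fG_N}-\Phi^+e^{-\fG_N}.
\]

\head{Assumption 5.} There are points $r_j<s_j$ in $J_j$, points $r_j(N)=r_j+O(\eta_N)$ and $s_j(N)=s_j+O(\eta_N)$ in $J_j$, and holomorphic functions $H_N$ without zeros in $\cM$, such that
\[
Q_N(x)=H_N(x)\,S_N(\sigma(x)),\qquad S_N(y)=\prod_j\sqrt{(y-r_j(N))(y-s_j(N))}.
\]
Each square root is holomorphic off the segment joining its zeros and is asymptotic to $y$ at infinity. We write $S$ for the same product formed with $r_j,s_j$.

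\head{Assumption 6.} For all $j$, we have $\Phi_N^-(c_j(N))=\Phi_N^+(d_j(N))=0$.

\begin{remark}
These are Assumptions 1--6 of \cite[Section 2.2]{DK}, with $\Phi_N^\pm$ composed with $x\mapsto q^{-Nx}$, and with $\Phi^\pm,H_N$ composed with $x\mapsto\tq^{-x}$. As in \cite[Section 5.3]{DK}, it is understood that $\cM$ contains the limiting intervals and that $H_N$ is holomorphic. We have dropped the conditions at the reflected points $u/z$, which we do not need.
\end{remark}

\subsection{Tilted measures}
For $\delta>0$, let $\cA_\delta$ be the set of functions that are holomorphic and bounded by $1/\delta$ on $\{y\in\mathbb C:\operatorname{dist}(y,J)<\delta\}$. We call such a function \emph{real} if it is real on $\R$. Every $g\in\cA_\delta$ equals $g_1+\iu g_2$ with real $g_1,g_2\in\cA_\delta$. For real $f\in\cA_\delta$ put
\[
\PP^f_N(\lambda)\propto e^{\sum_if(\ell_i)}\,\PP_N(\lambda).
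\]
We write $\E^f$ for the corresponding expectation, and $\E=\E^0$. The statistic $\cL_g$ is always centered under $\E$.

Below, constants may depend on $\delta$ and on the data in the assumptions. They are uniform in $N$, in the configuration, and in the choice of functions from $\cA_\delta$.

\section{Law of large numbers}\label{sec:lln}
In this section only Assumptions 1--3 are in force. We deduce the law of large numbers from two deterministic lemmas, and then prove the lemmas.

\subsection{Convergence of empirical measures}
Let $W$ be the Kantorovich distance. Thus $W(\mu,\mu')$ is the supremum of $\int g\,d(\mu-\mu')$ over $1$-Lipschitz functions $g$. It is also the minimum of $\E|X-X'|$ over couplings of $\mu$ and $\mu'$.

\begin{theorem}\label{LLN}
Let $\nu$ be admissible, possibly depending on $N$, with $\nu_j=n_j/N+O(\eta_N)$. Then for every $p\ge1$ and every real $f\in\cA_\delta$,
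\[
\E^f\big[W(\mu_N,\mu_\nu)^p\big]^{1/p}=O(\eps_N).
\]
\end{theorem}

To each $\lambda\in\fX$ we attach the density
\[
\rho_\lambda=\theta^{-1}\sum_i\mathbf 1_{C_i},\qquad C_i=\big[\lambda_i/N,\ (\lambda_i+\theta)/N\big).
\]
The cells $C_i$ are disjoint, so $\rho_\lambda\le1/\theta$. Fix a compact interval $I_*\subset[0,\infty)$ containing $I$ and all possible cells. Let $\mathcal P$ be the set of probability densities on $I_*$ bounded by $1/\theta$. The function $\omega(t)=t\log(e|I_*|/t)$ is increasing and concave on $[0,|I_*|]$.

At most $O(\log N)$ particles lie outside $J$. Changing $V$ off $J$ by a bounded amount therefore changes $\sum_iNV(\ell_i)$ by $O(N\log N)$, which is an error we allow. So in this section we extend $V|_J$ linearly across the gaps of $J$ and by constants beyond them. Then $V\circ\sigma$ has modulus of continuity $C\omega$ on $I_*$.

\begin{lemma}\label{energy}
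\textup{(i)} For $\rho,\rho'\in\mathcal P$ we have $|\cI[\rho]-\cI[\rho']|\le C\omega(W(\rho,\rho'))$.

\textup{(ii)} For admissible $\nu$, the functional $\cI$ has a unique maximizer $\rho_\nu$ on $\Theta_\nu$. There is $c>0$, independent of $\nu$, such that $\cI[\rho]\le\cI[\rho_\nu]-cW(\rho,\rho_\nu)^2$ for all $\rho\in\Theta_\nu$.
\end{lemma}

\begin{lemma}\label{discrete}
\textup{(i)} We have $\log\PP_N(\lambda)=\kappa_N+N^2\cI[\rho_\lambda]+O(N\log N)$, where $\kappa_N$ does not depend on $\lambda$.

\textup{(ii)} For $\nu$ as in Theorem \ref{LLN}, the Hausdorff distance in the metric $W$ between $\{\rho_\lambda:\lambda\in\fX\}$ and $\Theta_\nu$ is $O(\eta_N)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{LLN}]
Let $\lambda\in\fX$. Choose $\rho\in\Theta_\nu$ within $O(\eta_N)$ of $\rho_\lambda$, and choose $\lambda^*$ with $\rho_{\lambda^*}$ within $O(\eta_N)$ of $\rho_\nu$. The tilt changes logarithms of probabilities by $O(N)$, so the two lemmas give
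\begin{align*}
\log\PP_N^f(\lambda)\le\log\frac{\PP_N^f(\lambda)}{\PP_N^f(\lambda^*)}
&\le N^2\big(\cI[\rho]-\cI[\rho_\nu]\big)+CN\log^2N\\
&\le-c'N^2W(\rho_\lambda,\rho_\nu)^2+C'N\log^2N.
\end{align*}
Since $|\fX|\le2^{b_k+N}=e^{O(N)}$, the event $W(\rho_\lambda,\rho_\nu)>C''\eps_N$ has probability at most $e^{-N}$ when $C''$ is large. Finally, $W(\mu_N,\mu_\nu)$ is bounded, and it is at most $CW(\rho_\lambda,\rho_\nu)+C/N$.
\end{proof}

\subsection{Proof of Lemma \ref{energy}}
(i) We have $\cI[\rho]-\cI[\rho']=\int\Psi\cdot(\rho-\rho')$, where
\[
\Psi(x)=\theta\int\log|\sigma(x)-\sigma(t)|\,(\rho+\rho')(t)\,dt-V(\sigma(x)).
\]
The kernel is $\log|x-t|$ plus a smooth function, and $\int_{I_*}\big|\log|x-t|-\log|x'-t|\big|\,dt\le C\omega(|x-x'|)$. Hence $\Psi$ has modulus of continuity $C\omega$. Now use an optimal coupling and Jensen's inequality.

(ii) The set $\Theta_\nu$ is convex and $W$-compact, so by (i) a maximizer $\rho_\nu$ exists. Let $\zeta$ be the image of $\rho-\rho_\nu$ under $\sigma$. It is bounded, has compact support and has integral zero. For such functions one has the classical identity \cite[Chapter 6]{De}
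\[
D^2:=-\iint\log|y-y'|\,\zeta(y)\zeta(y')\,dy\,dy'=\int_0^\infty|\widehat\zeta(s)|^2\,\frac{ds}s,
\]
where $\widehat\zeta(s)=\int e^{-\iu sy}\zeta(y)\,dy$. Since $\cI$ is quadratic,
\[
\cI[\rho_\nu]\ge\cI\Big[\frac{\rho+\rho_\nu}2\Big]=\frac{\cI[\rho]+\cI[\rho_\nu]}2+\frac\theta4D^2.
\]
It remains to show that $W(\rho,\rho_\nu)\le CD$. Up to an additive constant, a $1$-Lipschitz function on $I_*$ equals $g\circ\sigma$ for some compactly supported $g$ with $\|g\|_{H^1(\R)}\le C$. By Plancherel and Cauchy--Schwarz, $|\int g\zeta|\le CD\,(\int|s||\widehat g(s)|^2ds)^{1/2}\le C'D$. This proves the inequality, and with it uniqueness. \qed

\subsection{Proof of Lemma \ref{discrete}}
(i) Let $\psi=\log\Gamma_q$. For $t\ge\min(1,\theta)$,
\[
0\le\psi''(t)=\sum_{n\ge0}\frac{(\log q)^2}{4\sinh^2\big(\frac12(t+n)\log q\big)}\le\sum_{n\ge0}\frac1{(t+n)^2}=O(1/t).
\]
So for $t\ge\theta$, Taylor's formula gives $\log\varphi(t)=2\theta\psi'(t)+O(1/t)$ and $\log\frac{1-q^t}{1-q}=\psi'(t)+O(1/t)$. Since $\lambda_j-\lambda_i\ge\theta(j-i)$ for $i<j$, it follows from \eqref{factor} that
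\[
\log\Delta(\lambda_i,\lambda_j)=-4\theta\log(1-q)+2\theta\log(\ell_j-\ell_i)+O\big(1/(j-i)\big).
\]
Recall that $\sigma_N'/\sigma'=1+O(1/N)$ and that $\log|\sigma(x)-\sigma(x')|-\log|x-x'|$ is smooth. Therefore the average of $\log|\sigma(x)-\sigma(x')|$ over $C_i\times C_j$ is $\log(\ell_j-\ell_i)+O(1/(j-i))$. Its average over $C_i\times C_i$ is $O(\log N)$. Also $-\log w(\ell_i)$ equals $N$ times the average of $V\circ\sigma$ over $C_i$, up to $O(\log N)$, apart from the particles outside $J$ discussed above. Summing over $i$ and $j$ proves (i).

(ii) Suppose that $\nu'$ is admissible and that $\rho\in\mathcal P$ has mass $\nu_j'+O(\eta_N)$ on each $I_j$. Delete the mass outside $I$. On each $I_j$, replace $\rho$ by a convex combination of $\rho$ with $0$ or with $1/\theta$, so that the mass becomes $\nu'_j$. This gives an element of $\Theta_{\nu'}$ at distance $O(\eta_N)$ from $\rho$ in $L^1$, hence also in $W$. Applying this to $\rho_\lambda$ proves one half of (ii). It also shows that for the other half we may take $\nu=n/N$.

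Let then $\rho\in\Theta_{n/N}$ have quantile function $T$. Because $\rho\le1/\theta$, the function $T(t)-\theta t$ is nondecreasing. Put $t_i=(i-\frac12)/N$. For $i$ in group $j$,
\[
Nc_j-\theta N_{j-1}\le N\big(T(t_i)-\theta t_i\big)\le Nd_j-\theta N_j,
\]
and the two bounds are $a_j+O(\log N)$ and $b_j+O(\log N)$. Let $\xi_i$ be the integer of $[a_j,b_j-1]$ nearest to $\lfloor N(T(t_i)-\theta t_i)\rfloor$. The $\xi_i$ are nondecreasing, so they define some $\lambda\in\fX$, and $\lambda_i/N=T(t_i)+O(\eta_N)$. Coupling by quantiles, and using that $T$ is monotone and bounded, gives $W(\rho_\lambda,\rho)=O(\eta_N)$. \qed

\section{Nekrasov's equation}\label{sec:nek}
Here we prove the one exact identity that we need. It is a local, tilted form of \cite[Theorem 4.1.1]{DK}. Define
\[
A(x)=\prod_i\frac{\sigma_N(x-\theta/N)-\ell_i}{\sigma_N(x)-\ell_i},\qquad
B(x)=\prod_i\frac{\sigma_N(x-(1-\theta)/N)-\ell_i}{\sigma_N(x-1/N)-\ell_i},
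\]
and write $\nabla f(x)=f(\sigma_N(x))-f(\sigma_N(x-1/N))$.

\begin{proposition}\label{nek}
Under Assumptions 1, 2, 4 and 6, for real $f\in\cA_\delta$ the function
\[
R^f=\Phi_N^-\,e^{-\nabla f/2}\,\E^fA+\Phi_N^+\,e^{\nabla f/2}\,\E^fB
\]
is holomorphic in $\{x\in\cM:\operatorname{dist}(\sigma(x),J)<\delta/2\}$.
\end{proposition}

\begin{proof}
The weight $we^f$ satisfies \eqref{ratio} and Assumption 6 with $\Phi_N^\pm e^{\pm\nabla f/2}$ in place of $\Phi_N^\pm$. So it is enough to treat $f=0$.

In the variable $t=Nx$, particle $i$ gives $A$ an at most simple pole at $\lambda_i$, and gives $B$ one at $\lambda_i+1$. There are no other poles in $\cM$. Fix $i$ and $m$. Let $\lambda$ and $\lambda^-$ be vectors that differ only in that $\lambda_i=m$ and $\lambda^-_i=m-1$. We pair the pole at $m$ of $\Phi_N^-A$ for $\lambda$ with the pole at $m$ of $\Phi_N^+B$ for $\lambda^-$.

If only $\lambda$ lies in $\fX$, then $\lambda_{i-1}=m-\theta$ or $m/N=c_j(N)$ for some $j$. If only $\lambda^-$ lies in $\fX$, then $\lambda_{i+1}=m-1+\theta$ or $m/N=d_j(N)$ for some $j$. In each case the unpaired pole is cancelled by a zero of a numerator or of $\Phi_N^\mp$.

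If both lie in $\fX$, the two residues cancel provided that
\begin{multline}\label{balance}
\PP_N(\lambda)\,\Phi_N^-(m/N)\,\frac{\ell(m)-\ell(m-\theta)}{\ell'(m)}\prod_{j\ne i}\frac{\ell(m-\theta)-\ell_j}{\ell(m)-\ell_j}\\
=\PP_N(\lambda^-)\,\Phi_N^+(m/N)\,\frac{\ell(m-1+\theta)-\ell(m-1)}{\ell'(m-1)}\prod_{j\ne i}\frac{\ell(m-1+\theta)-\ell_j}{\ell(m-1)-\ell_j}.
\end{multline}
Put $\chi(t)=\frac{(1-q^t)(1-q^{t+\theta-1})}{(1-q^{t-1})(1-q^{t-\theta})}$. Then $\varphi(t)/\varphi(t-1)=\chi(t)$ and $\chi(t)\chi(1-t)=q^{2\theta}$. Hence, both for $j<i$ and for $j>i$,
\[
\frac{\Delta(m,\lambda_j)}{\Delta(m-1,\lambda_j)}=q^{-2\theta}\chi(m-\lambda_j)\,\chi(m+\lambda_j+\tau)
=\frac{(\ell(m)-\ell_j)(\ell(m-1+\theta)-\ell_j)}{(\ell(m-1)-\ell_j)(\ell(m-\theta)-\ell_j)},
\]
where the last step uses \eqref{factor}. So all factors involving $j\ne i$ drop out of \eqref{balance}. By \eqref{factor} again, with $z=q^{-m}$,
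\[
\frac{\ell(m-1+\theta)-\ell(m-1)}{\ell'(m-1)}\cdot\frac{\ell'(m)}{\ell(m)-\ell(m-\theta)}=\frac{q^2z^2-uq^\theta}{q^2z^2-u}\cdot\frac{z^2-u}{q^\theta z^2-u}.
\]
What remains of \eqref{balance} is therefore exactly \eqref{ratio}.
\end{proof}

\section{Central limit theorem}\label{sec:clt}
Assumptions 1--6 are now in force. We state the theorem, deduce it from a precise form of \eqref{idea}, and then prove that estimate.

\subsection{Main result}
By a \emph{contour around $J$} we mean a union of $k$ positively oriented simple loops, one around each $J_j$, with disjoint interiors. For a continuous function $F$ on such a contour, let
\[
\Upsilon[F]=F+P/S,
\]
where $P$ is the polynomial of degree at most $k-2$ for which $\Upsilon[F]$ integrates to zero over the first $k-1$ loops. For $k=1$ we take $P=0$.

There is exactly one such $P$. Indeed, the integral of $P/S$ over the $j$th loop is $\pm2\iu\int_{r_j}^{s_j}P/|S|$. If $k-1$ of these integrals vanish, then the real and imaginary parts of $P$ each have $k-1$ real zeros, so $P=0$. Thus $\Upsilon$ is a linear map, bounded in the supremum norm, and it annihilates every function $P/S$ with $\deg P\le k-2$.

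For $v_1,v_2\notin J$ define
\begin{equation}\label{kernel}
\cC_\theta(v_1,v_2)=\Upsilon_{v_2}\left[\frac1{4\pi\iu\theta\,S(v_2)}\oint\frac{S(y)\,dy}{(y-v_1)^2(y-v_2)}\right].
\end{equation}
Here the contour around $J$ leaves $v_1$ and $v_2$ outside, and $\Upsilon$ acts in the variable $v_2$. For $f,g\in\cA_\delta$ put
\[
\cC(f,g)=\frac1{(2\pi\iu)^2}\oint\!\!\oint f(v_1)g(v_2)\,\cC_\theta(v_1,v_2)\,dv_1dv_2,
\]
with both contours around $J$ and close to it. This form is bounded on each $\cA_\delta$.

\begin{theorem}\label{CLT}
The form $\cC$ is symmetric, and for real $f\in\cA_\delta$,
\begin{equation}\label{laplace}
\log\E\,e^{\cL_f}=\tfrac12\cC(f,f)+O\big(N^{-1/2}\log^3N\big).
\end{equation}
If $f_1,\dots,f_m$ are real analytic near $J$, then $(\cL_{f_1},\dots,\cL_{f_m})$ converges in law and in moments to the centered Gaussian vector with covariances $\cC(f_a,f_b)$.
\end{theorem}

\begin{remark}
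The kernel \eqref{kernel} is that of \cite[Theorem 5.2.1]{DK}. Evaluating the integral by residues gives
\[
\cC_\theta(v_1,v_2)=\frac1{2\theta}\Upsilon_{v_2}\left[-\frac1{(v_1-v_2)^2}+\frac{S(v_1)}{S(v_2)}\left(\frac1{(v_1-v_2)^2}-\frac{S'(v_1)/S(v_1)}{v_1-v_2}\right)\right],
\]
which reduces to \eqref{onecut} when $k=1$. This is the formula of \cite[Theorem 5.2.3]{DK}, except that a factor $\frac12$ is missing from the second term as printed there.
\end{remark}

\subsection{Proof of Theorem \ref{CLT}}
Call a sequence $K_N$ with $1\le K_N\le N\eps_N$ a \emph{fluctuation bound} if, for every $\delta>0$,
\[
\E^f|\cL_g|^2=O(K_N^2)\qquad\text{uniformly over real $f\in\cA_\delta$ and all $g\in\cA_\delta$.}
\]
The next proposition is proved in Section \ref{sec:app}.

\begin{proposition}\label{response}
If $K_N$ is a fluctuation bound, then for every $\delta>0$ and all real $f,g\in\cA_\delta$,
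\[
\E^f\cL_g=\cC(f,g)+O(\eps_NK_N).
\]
\end{proposition}

We have $\frac d{dt}\log\E^fe^{t\cL_g}=\E^{f+tg}\cL_g$, and $f+tg\in\cA_{\delta/2}$ for $0\le t\le1$. Integrating in $t$ shows that every fluctuation bound satisfies
\begin{equation}\label{key}
\log\E^fe^{\cL_g}=\cC(f,g)+\tfrac12\cC(g,g)+O(\eps_NK_N).
\end{equation}

By Theorem \ref{LLN} with $\nu=n/N$, the sequence $K_N=N\eps_N$ is a fluctuation bound. Using \eqref{key} for $\pm g$ we get $\E^fe^{|\cL_g|}\le e^{C\log^2N}$, and therefore
\[
\PP_N^f\big(|\cL_g|>C\log^2N+s\big)\le e^{-s},\qquad s\ge0.
\]
Hence $K_N=\log^2N$ is also a fluctuation bound, since complex $g$ can be split as $g_1+\iu g_2$. With this $K_N$, the error in \eqref{key} is $O(N^{-1/2}\log^3N)$, and the case $f=0$ is \eqref{laplace}. Letting $N\to\infty$ in $\E e^{\cL_{f+g}}=\E e^{\cL_f}\cdot\E^fe^{\cL_g}$ gives $\cC(f,g)=\cC(g,f)$.

Finally, apply \eqref{laplace} to $f=\sum t_af_a$. The entire functions $t\mapsto\E\exp(\sum t_a\cL_{f_a})$ are locally bounded on $\mathbb C^m$, and on $\R^m$ they converge to $\exp(\frac12\sum t_at_b\,\cC(f_a,f_b))$. By Vitali's theorem they converge locally uniformly on $\mathbb C^m$. So the characteristic functions and all joint moments converge. \qed

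\subsection{Application of Nekrasov's equation}\label{sec:app}
We now prove Proposition \ref{response}. Let $\Gamma$ and $\Gamma'$ be the boundaries of the $\delta_1$- and $2\delta_1$-neighborhoods of $J$. We take $\delta_1<\delta/4$ so small that both are contours around $J$ lying, with their interiors, in $\sigma(\cM)$. Put
\[
g_v(t)=\frac1{v-t},\qquad M(v)=\E^f\cL_{g_v}.
\]
By hypothesis $M=O(K_N)$ on $\Gamma$. We will find $M$ up to an error $O(\eps_NK_N)$.

\head{Step 1.} We linearize $A$ and $B$. Let $y=\sigma(x)\in\Gamma$. Uniformly for complex $t$ within $\delta_1/2$ of $J$,
\[
\alpha(t):=N\log\frac{\sigma_N(x-\theta/N)-t}{\sigma_N(x)-t}=-\theta\sigma'(x)\,g_y(t)+O(1/N).
\]
So $\alpha$, $g_y$ and $N(\alpha+\theta\sigma'(x)g_y)$ all belong to one fixed class $\cA_{\delta'}$. Write
\[
A(x)=\exp(\bar\alpha+\cL_\alpha/N),\qquad\bar\alpha=\E\int\alpha\,d\mu_N=\fG_N(x)+O(\eps_N),
\]
where the last estimate is Theorem \ref{LLN}. The variable $\cL_\alpha/N$ is bounded, so Taylor's formula gives
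\[
\E^fA=e^{\bar\alpha}\big(1+N^{-1}\E^f\cL_\alpha+O(K_N^2/N^2)\big),\qquad
\E^f\cL_\alpha=-\theta\sigma'(x)M(y)+O(K_N/N).
\]
The first formula also holds for $f=0$, with the same $\bar\alpha$ and with $\E\cL_\alpha=0$. Subtracting the two cases and using $K_N/N\le\eps_N$, we obtain
\[
\E^fA=e^{\fG_N}+O(\eps_N),\qquad N(\E^fA-\E A)=-\theta\sigma'e^{\fG_N}M(y)+O(\eps_NK_N).
\]
For $B$ the leading term of the corresponding function $\alpha$ has the opposite sign, and the same argument gives
\[
\E^fB=e^{-\fG_N}+O(\eps_N),\qquad N(\E^fB-\E B)=\theta\sigma'e^{-\fG_N}M(y)+O(\eps_NK_N).
\]

\head{Step 2.} We subtract the two Nekrasov equations. By definition,
\[
R^f-R^0=\Phi_N^-\big[(e^{-\nabla f/2}-1)\E^fA+\E^fA-\E A\big]+\Phi_N^+\big[(e^{\nabla f/2}-1)\E^fB+\E^fB-\E B\big].
\]
Since $N\nabla f(x)=\sigma'(x)f'(y)+O(1/N)$, Step 1 yields
\[
N\big(R^f(x)-R^0(x)\big)=-\sigma'(x)\,Q_N(x)\big(\theta M(y)+\tfrac12f'(y)\big)+O(\eps_NK_N).
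\]
The left side is holomorphic by Proposition \ref{nek}. Divide by $-\sigma'H_N$, which is holomorphic and has no zeros. On $\sigma^{-1}(\Gamma)$ we have $1/H_N=O(1)$; this is immediate when $n/N$ does not vary, for instance when $k=1$, and Lemma \ref{Hbound} covers the general case. Since $S_N=S+O(\eta_N)$ on $\Gamma$, we arrive at
\begin{equation}\label{linear}
S(y)\big(\theta M(y)+\tfrac12f'(y)\big)=h(y)+O(\eps_NK_N),\qquad y\in\Gamma,
\end{equation}
where $h$ is holomorphic on and inside $\Gamma$.

\head{Step 3.} We solve \eqref{linear}. The number of particles inside each loop of $\Gamma$ is deterministic. Hence $M$, which is holomorphic outside $\Gamma$, integrates to zero over each loop and is $O(v^{-2})$ at infinity. In particular, $\Upsilon[M]=M$, and the polynomial part $P$ of $SM$ at infinity has degree at most $k-2$. For $v\in\Gamma'$, Cauchy's formula gives
\[
\frac1{2\pi\iu}\oint_\Gamma\frac{S(y)M(y)}{y-v}\,dy=P(v)-S(v)M(v),\qquad\oint_\Gamma\frac{h(y)}{y-v}\,dy=0.
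\]
So \eqref{linear} implies that, on $\Gamma'$,
\[
M(v)=\frac{P(v)}{S(v)}+\frac1{4\pi\iu\theta\,S(v)}\oint_\Gamma\frac{S(y)f'(y)}{y-v}\,dy+O(\eps_NK_N).
\]
Apply $\Upsilon$, which removes $P/S$, and substitute $f'(y)=\frac1{2\pi\iu}\oint_{\Gamma'}f(v_1)(v_1-y)^{-2}dv_1$. The result is
\[
M(v)=\frac1{2\pi\iu}\oint_{\Gamma'}f(v_1)\,\cC_\theta(v_1,v)\,dv_1+O(\eps_NK_N).
\]
Since $\E^f\cL_g=\frac1{2\pi\iu}\oint_{\Gamma'}g(v)M(v)\,dv$, the proposition follows. \qed

\subsection{Uniformity in the filling fractions}
The functions $H_N$ depend on $N$ only through $n/N$. The following bound is used without comment in \cite{DK}. We check that it follows from the assumptions.

\begin{lemma}\label{Hbound}
The functions $1/H_N$ are bounded on compact subsets of $\cM$, uniformly in $N$.
\end{lemma}

\begin{proof}
The functions $H_N=Q_N/(S_N\circ\sigma)$ are locally uniformly bounded on $\cM\setminus I$, and hence on $\cM$ by the maximum principle. If the lemma fails, the theorems of Montel and Hurwitz give a subsequence along which $H_N\to0$ on some $\cM_j$. We may assume that $\rho_{n/N}$ converges weakly to a density $\rho\le1/\theta$, so that $\fG_N$ converges to the corresponding function $\fG$. Then $\Phi^-e^{2\fG}=\Phi^+$ on $\cM_j\setminus I_j$. Neither of $\Phi^\pm$ vanishes identically there, because $Q_N$ does not.

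Let $[x_1,x_2]\subset(c_j,d_j)$ contain no zero of $\Phi^\pm$. The rational factor in \eqref{ratio} tends to $1$, so $\Phi^+/\Phi^->0$ on $[x_1,x_2]$. Sum the logarithm of \eqref{ratio} over this interval in steps of $1/N$, and divide by $N$. The limit is
\[
\int_{x_1}^{x_2}\log(\Phi^+/\Phi^-)\,dx=V(\sigma(x_1))-V(\sigma(x_2)).
\]
Thus $\Phi^+/\Phi^-=e^{-(V\circ\sigma)'}$ away from isolated points. As $V'$ is locally bounded inside $J_j$, the meromorphic function $\Phi^+/\Phi^-=e^{2\fG}$ is finite and positive on all of $(c_j,d_j)$. So $\operatorname{Im}\fG(x+\iu0)$ is a constant integer multiple of $\pi$ there. By Stieltjes inversion it equals $\pi\theta\rho(x)$. Hence $\rho=0$ a.e.\ on $I_j$ or $\rho=1/\theta$ a.e.\ on $I_j$, and both contradict Assumption 3.
\end{proof}

\end{document}
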